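# Skipping refinement: one rank for all specifications, and decidability for pushdown systems

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

A transition system has a set of states, a left-total relation → and a state labelling L. States of different systems are compared in their disjoint union.

A relation B is a *skipping simulation* (SKS) [1] if s B w implies that L(s) = L(w) and that every infinite path from s is matched by an infinite path from w. Matching means that both paths can be cut into nonempty finite segments so that every state in the i-th segment of the first is B-related to the first state of the i-th segment of the second.

Write s ≲ w if some SKS relates s to w. An implementation 𝒞 refines a specification 𝒜 via a map r exactly when s ≲ r(s) for all s, where s carries the label of r(s).

**Previous results.** The main theorem of Jain and Manolios [1] says that B is an SKS if and only if some function *rank*, from pairs of states to a well-founded set, satisfies the following rule.

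> **(W)** If s B w, then L(s) = L(w), and for every step s → u, either
> (a) u B w and rank(u,w) < rank(s,w), or
> (b) u B v for some v with w →⁺ v.

The best improvement I know is by the same authors [2]. They replace the reachability condition in (b) by local conditions, even for unbounded skipping, and prove that skipping refinement composes. Both completeness theorems are pure existence statements, and the rank depends on both systems.

For pushdown systems, ordinary simulation is decidable when one side is finite [4], but undecidable in general [3]. Stuttering simulation is therefore undecidable too, since it coincides with simulation once the parity of the step count is added to the labels. I know of no earlier decision procedure for skipping refinement between infinite-state systems.

**New results.** We strengthen the completeness theorem in two ways. First, the rank need not depend on the specification.

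**Theorem A.** Let 𝒞 be a transition system of any cardinality with finitely many labels. There is an ordinal-valued function ρ on the states of 𝒞 such that, for *every* specification 𝒜, the relation ≲ between 𝒞 and 𝒜 satisfies (W) with rank(s,w) = ρ(s). If 𝒞 is finitely branching, ρ is ℕ-valued. With infinitely many labels, some refinements cannot be proved by any rank depending on s alone.

So (W), with one fixed unary rank, is sound and complete for all refinements of 𝒞 that respect its labelling. Second, for pushdown systems, completeness becomes an algorithm.

**Theorem B.** Given pushdown systems 𝒞 and 𝒜 with configurations s and w, one can decide in elementary time whether s ≲ w. The witnesses are also computable:

1. The function ρ of Theorem A is computable.
2. Given u and w, one can decide whether w →⁺ v for some v with u ≲ v, and if so compute a shortest such path.
3. If s₀ ≲ w₀, there is a computable refinement map r on the configurations reachable from s₀, with r(s₀) = w₀ and s ≲ r(s) for all such s.

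The decision problem is PSPACE-hard. I do not determine its exact complexity.

**Method and credit.** For Theorem B, we replace each pushdown system by an equivalent finite graph with counters that can only be set or decremented. We then solve the resulting game.

Pumping and skipping stack factors with respect to a finite monoid is an idea used by Mandel, Mascle and Zetzsche [5] for downward closures of languages. Here we must also preserve branching and infinite behaviour. Our counters resemble those of Kołodziejski and Klin [6], although ours have no fixed hierarchy. Bounding counters by the memory of a strategy is a familiar technique; see [7]. The lists in Section 6 follow the Karnofsky–Rhodes expansion from semigroup theory.

## 2. The skipping game

Positions are pairs (s,w). If L(s) ≠ L(w), Duplicator loses. Otherwise Spoiler chooses a step s → u, Duplicator chooses a finite path w →* v, and play continues from (u,v). A round makes *progress* if her path is nonempty. She wins an infinite play if infinitely many rounds make progress.

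Our auxiliary systems may have dead ends. If Spoiler cannot move, Duplicator wins.

**Lemma 1.** The pairs won by Duplicator form a preorder. On left-total systems this preorder is ≲, and it is an SKS.

*Proof.* Reflexivity is clear. For transitivity, feed each answer of the first strategy, step by step, to the second. In an infinite play the first strategy progresses infinitely often. The second therefore plays infinitely many rounds and also progresses infinitely often.

An SKS satisfies (W) by [1]. Duplicator wins by using (b) whenever possible and staying put otherwise, because the rank cannot decrease forever.

Conversely, play a winning strategy against an infinite path. Start a new segment of both paths at each position reached by a progress round. Every position visited is winning, so the two paths match. ∎

From now on, ≲ denotes this preorder on all systems.

A *strict simulation* is a label-preserving relation in which every step s → u is answered by a nonempty path w →⁺ v, with u related to v. The largest strict simulation, written ≼, is a preorder contained in ≲. It also answers nonempty paths by nonempty paths.

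## 3. Proof of Theorem A

We use the Nash-Williams–Laver theorem [8,9] in the following form. In every infinite sequence of rooted trees of height at most ω, labelled from one finite set, there are i < j and a label-preserving map Tᵢ → Tⱼ sending proper descendants to proper descendants. The trees may have any cardinality.

Note first that

(1) if s → u and L(s) = L(u), then u ≲ s.

Indeed, Duplicator answers u → u′ by s → u → u′ and then copies Spoiler.

For a state u, let u° be a fresh state with label L(u) and transitions u° → u° and u° → u. Call u *recurrent* if u° ≲ u. This property depends only on 𝒞. Write s ▷ u if s → u, L(s) = L(u), and u is not recurrent.

**The relation ▷ is well-founded.** Suppose s₀ ▷ s₁ ▷ ⋯. By (1), sᵢ₊₁ ≲ sᵢ for all i. We claim that some m ≥ 1 satisfies sₘ ≲ sᵢ for all i ≥ m.

Otherwise there is a subsequence in which no earlier term is ≲ a later one. Apply the tree theorem to the unfoldings of its terms. Their roots have the same label, so following the resulting map is a winning strategy for Duplicator. This contradiction proves the claim.

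Now Duplicator wins from (sₘ°, sₘ). She advances along sₘ → sₘ₊₁ → ⋯ until Spoiler leaves his loop, and then uses sₘ ≲ sᵢ. So sₘ is recurrent, contradicting sₘ₋₁ ▷ sₘ.

Define ρ(s) = sup{ρ(u)+1 : s ▷ u}. By König's lemma, ρ(s) is finite when 𝒞 is finitely branching.

**Rule (W) holds.** Let s ≲ w and s → u. A winning strategy gives w →* v with u ≲ v. If this path is nonempty, (b) holds.

Otherwise u ≲ w, so L(u) = L(s). If u is not recurrent, then ρ(u) < ρ(s), and (a) holds. If u is recurrent, then u° ≲ w. Let Spoiler loop on u° until Duplicator progresses. This gives w →⁺ v with u° ≲ v. Since u ≲ u° by (1), case (b) holds.

**Infinitely many labels.** For i ∈ ℕ, let sᵢ and wᵢ have a common label a ∉ ℕ. Let tᵢ and t′ᵢ be self-looping states labelled i. Give sᵢ the successors sᵢ₊₁ and tᵢ. Give wᵢ the successors wᵢ₊₂, t′ᵢ and t′ᵢ₊₁.

The pairs (sᵢ,wᵢ), (sᵢ₊₁,wᵢ) and (tᵢ,t′ᵢ) satisfy (W), with rank 1 on the first kind and rank 0 on the others. Hence r(sᵢ) = wᵢ, r(tᵢ) = t′ᵢ is a refinement.

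No proper descendant of wᵢ labelled a can reach the label i+1. So the step sᵢ → sᵢ₊₁ from (sᵢ,wᵢ) must use (a). A unary rank would therefore satisfy ρ(s₀) > ρ(s₁) > ⋯, which is impossible. ∎

## 4. Countdown systems

A *countdown system* is a finite graph with labelled vertices, an initial vertex, and finitely many counters, all initially zero. Each edge carries at most one operation:

- set(c), which gives c an arbitrary value in ℕ;
- dec(c), which requires c > 0 and subtracts 1.

Along every path of the graph from the initial vertex, a counter must be set before it is first decremented. States consist of a vertex and counter values, and carry the label of the vertex.

**Proposition 2.** One can decide in elementary time whether the initial states of two countdown systems are related by ≲.

*Proof.* Assume that the initial labels agree and the counter sets are disjoint. Build a finite arena. Spoiler owns the vertices (p,q) with L(p) = L(q). Duplicator owns the vertices (p,q,i) with i ∈ {0,1}. The edges are:

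- (p,q) → (p′,q,0), for each edge p → p′ of the first system;
- (p,q,i) → (p,q′,1), for each edge q → q′ of the second;
- (p,q,i) → (p,q), if L(p) = L(q). This edge is *accepting* when i = 1.

Edges inherit their counter operations. Spoiler owns the first system's counters, and Duplicator owns the second's.

In the *real game*, the operations are executed, and the owner of a counter chooses its value at each set. A player who cannot move loses. Duplicator wins an infinite play exactly when it has infinitely many accepting edges. This is the skipping game.

The *abstract game* ignores counter values, and again a player who cannot move loses. Call a counter *exhausted* in an infinite play if it is decremented infinitely often but set only finitely often. If there are exhausted counters, take the one whose last set is earliest; its owner loses. If there are none, the accepting edges decide the winner as before.

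This winning condition is ω-regular, being expressible by an LTL formula of polynomial size. By the Büchi–Landweber theorem [10], one player has a finite-memory winning strategy, and the winner can be computed in elementary time. We show that the same player wins the real game.

Let κ be the number of pairs (vertex, memory state) for the winning strategy. The winner follows that strategy. When she sets a counter c, say at time t₀, she gives it the value κ(V+1), where V is the current sum of all other counters.

Suppose that, before c is set again, the strategy prescribes dec(c) while c = 0. It has then prescribed dec(c) exactly κ(V+1)+1 times since t₀. Call a decrement of another counter *old* if that counter has not been set since t₀. There are at most V old decrements, so κ+1 of the prescriptions occur with no old decrement between them. Two of these occur at the same vertex and memory state.

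Repeat the cycle between these two occurrences forever. The resulting abstract play follows the strategy, and c is exhausted with its last set at t₀. Every other exhausted counter is decremented in the cycle, so it was set after t₀. The owner of c therefore loses this play, a contradiction.

Thus the winner can always follow her strategy in the real game, and she wins every finite play. An infinite real play has no exhausted counter, so she wins it too. ∎

## 5. Pumping stacks

A *pushdown system* 𝒫 has a finite set Q of labelled control states and a finite stack alphabet Γ. A rule goes from a state q to a state q′ and either leaves the stack alone, pushes a symbol X, or pops X. Configurations are pairs (q,γ), with the top of the stack on the right. The usual format, in which rules and labels inspect the top symbol, is covered by storing that symbol in the control state.

Runs from (q,γ) lift to runs from (q,αγ). If γ is nonempty, every step from (q,αγ) is such a lift.

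### 5.1 The monoid

Let Λ be the set of triples (p,X,p′) with (p,ε) →⁺ (p′,X). Regard each triple as an edge from p to p′. When a word over Λ is used as a stack, we mean its sequence of middle components. For u ∈ Λ*, define

- E(u) = {(p,p′) : u is a walk from p to p′};
- R(u) = {(q,q′) : (q,u) →* (q′,ε)}.

These are computable by pushdown reachability [11]. Walks can be pushed:

(2) if (p,p′) ∈ E(u), then (p,γ) →* (p′,γu) for every γ.

The relation E(uv) is E(u) followed by E(v), and R(uv) is R(v) followed by R(u). So h = (E,R) is a morphism from Λ* onto a finite monoid M. We use the standard *stability* property of finite monoids:

- if MabM = MaM, then a ∈ abM;
- if MabM = MbM, then b ∈ Mab.

Put N = |Q||M|+1 and I(x) = Mh(x)M. For a two-sided ideal I, an *I-factor* of a word is a nonempty factor whose h-value lies in I. A word is *I-heavy* if it has N pairwise disjoint I-factors. Call x *heavy* if it is I(x)-heavy.

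Enlarging the factors of a heavy word gives a decomposition into nonempty *blocks*, x = x₁⋯x_N. Every factor of x that contains a block generates the ideal I(x). Write Pᵢ = x₁⋯xᵢ and x = PᵢTᵢ.

**Lemma 3.** Let x be heavy.

(a) There is a word y with h(xyx) = h(x).

(b) For every such y, if 1 ≤ i < j ≤ N and h(Pᵢ) = h(Pⱼ), then h(Tᵢ y Pᵢ) = h(xᵢ₊₁⋯xⱼ).

*Proof.* Such indices i < j exist because N > |M|. Fix any such pair, and put e = h(x), a = h(Pᵢ) and g = h(xᵢ₊₁⋯xⱼ). Then ag = a. By stability, g = ma and a = em′ for some m, m′ ∈ M.

Since e = a·h(Tⱼ), we have h(Tᵢ) = g·h(Tⱼ) = me. Hence e = a·h(Tᵢ) = em′me, which proves (a). For (b),

h(Tᵢ y Pᵢ) = m e h(y) e m′ = mem′ = g. ∎

Define a *pumping step* on Λ* by

αxβ ⇝ αxyxβ, where x is heavy and h(xyx) = h(x).

Let ≡ be the equivalence generated by ⇝. It is a congruence, it preserves h, and ε is alone in its class.

**Lemma 4.** If u ⇝* v, then (q,u) ≼ (q,v) for every q.

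*Proof.* It suffices to treat u = αxβ and v = αxyxβ. Call (p,Pᵢ), for 1 ≤ i ≤ N, a *jump* if (p,p) ∈ R(Tᵢ y Pᵢ). Call a configuration *guarded* if every run from it to the empty stack contains a jump, possibly at its start.

We first show that (q,xβ) is guarded. A run to the empty stack first reaches height |Pᵢ| in some configuration (pᵢ,Pᵢ). By the choice of N, some i < j satisfy pᵢ = pⱼ and h(Pᵢ) = h(Pⱼ). The run between these configurations shows that (pᵢ,pᵢ) ∈ R(xᵢ₊₁⋯xⱼ). By Lemma 3(b), (pᵢ,Pᵢ) is a jump.

Now take the identity relation together with all pairs

((p,αγ), (p,αxyγ)) with (p,γ) guarded.

This is a strict simulation. If (p,γ) = (p,Pᵢ) is a jump, the right-hand stack is αPᵢ(Tᵢ y Pᵢ). Duplicator runs to (p,αPᵢ) and copies Spoiler's step, reaching the identity relation. Otherwise γ is nonempty and every successor of (p,γ) is guarded, so she copies his step directly. ∎

### 5.2 The congruence

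**Lemma 5.** If u ≡ v and u is heavy, then v is heavy.

*Proof.* We show, for every ideal I, that a pumping step αxβ ⇝ αxyxβ preserves I-heaviness in both directions. If h(x) ∈ I, both words are I-heavy. Otherwise no I-factor lies inside the displayed occurrence of x or xyx.

Take N disjoint I-factors in either word. If one contains the displayed occurrence, exchanging x and xyx does not change its value, and we are done.

If none does, at most two meet the occurrence, one from the left and one from the right. Suppose the left one is α′p, where p is a prefix of the occurrence. Then h(α′x) ∈ I. Stability gives h(x₁) ∈ h(x)M, so h(α′x₁) ∈ I. Replace this factor by α′x₁. Symmetrically, replace the right one by a factor x_Nβ′. Since N ≥ 2, the resulting factors occur disjointly in both words. ∎

**Lemma 6.** Finitely many ≡-equivalent words have a common ⇝*-descendant.

*Proof.* It suffices to prove confluence. Give a step that pumps x the *level* |M ∖ I(x)|. By van Oostrom's decreasing diagrams theorem [12], the following condition is sufficient. Whenever u ⇝ v at level i and u ⇝ v′ at level j ≤ i, there is w such that

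- v′ ⇝ w in one step of level i, and
- v reaches w in one step of level j or, if j < i, in any number of steps of level j.

Let the two steps be x ⇝ xyx and x′ ⇝ x′y′x′. Steps on disjoint occurrences commute.

If the occurrences overlap without containment, then up to symmetry x = rs and x′ = st inside a factor rst. Both results rewrite in one step to rs y rst y′ st.

In the remaining case we may assume x = rx′t, since a factor of x has level at most that of x.

Suppose the level of x′ is strictly smaller. Put z = rx′y′x′t. By Lemma 5, z is heavy, and h(z) = h(x). So z ⇝ zyz at the level of x, while xyx reaches zyz in two steps at the level of x′.

Suppose the levels are equal. Then I(x′) = I(x), and stability gives h(x′) = m·h(rx′) = h(x′t)·m′ for some m, m′. Therefore

h(x′ tyr x′) = m·h(xyx)·m′ = m·h(x)·m′ = h(x′).

So the first step also pumps x′, with middle word y″ = tyr. Both x′y″x′ and x′y′x′ rewrite in one step to x′y″x′y′x′. ∎

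**Lemma 7.** The set F = Λ*/≡ is finite. The set F and the right action of Λ on it are computable in elementary time.

*Proof.* By Ramsey's theorem, there is an elementary bound ℓ such that every word of length ℓ contains 2N+1 consecutive nonempty factors with the same idempotent h-value. Group them as p m s, where p and s each consist of N factors. Then p and s are heavy, and both pms and ps rewrite to pmsps. Hence pms ≡ ps, so every word is equivalent to one of length less than ℓ.

Build a deterministic automaton whose states are the words of length less than ℓ. Let u·b be ub, shortened in a fixed such way if its length is ℓ. Then u·w ≡ uw for every word w.

Let θ be the least equivalence on states that is preserved by transitions and contains (u·x, u·xyx) for every state u and every pumping rule x ⇝ xyx. Then θ is contained in ≡. Also, v ⇝ v′ implies (ε·v) θ (ε·v′). So the quotient automaton is F with its right action.

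The heavy words form a regular language with an automaton of elementary size. To test whether a pair of states is a generator of θ, enumerate the possible values of u, u·xy, h(x) and h(y). The remaining conditions on x and y are emptiness tests for product automata. ∎

### 5.3 Amalgamation

Pumping changes the interior of a stack, whereas a player can only push on top. The next lemma shows that pushing suffices. For a word r, put

K(r) = {ry : ryy′ ≡ r for some y′}.

**Lemma 8.** If u, u₁, …, uₖ ∈ K(r) are all equivalent, there is a word t with uᵢ ⇝* ut for all i.

*Proof.* For any word v, let Z(v) = {z : vz ≡ v}. This is a submonoid of Λ*.

*Step 1. If Z = Z(v) ≠ {ε}, then v has a heavy suffix x with xz ≡ x for all z ∈ Z.*

Take the shortest suffix x of v with xz ≡ x for all z ∈ Z. It is nonempty. Put I = I(x). If some nonempty z ∈ Z has h(z) ∈ I, then xz^N ≡ x is heavy. So x is heavy by Lemma 5.

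Suppose there is no such z. Then I ≠ M, so h(ε) ∉ I. Let σ(w) be the longest suffix of w whose value is outside I.

The map σ respects ≡. To see this, consider a step αx′β ⇝ αx′yx′β. If h(x′β) ∈ I, both words have the same σ-value. Otherwise their σ-values are α′x′β and α′x′yx′β, for the same suffix α′ of α.

Fix z ∈ Z. Since h(zⁿ) ∉ I, we can write σ(xzⁿ) = yₙzⁿ with yₙ a suffix of x. The word yₙ₊₁zⁿ is a factor of yₙ₊₁zⁿ⁺¹, so its value is outside I. Hence |yₙ₊₁| ≤ |yₙ|. Choose n with yₙ₊₁ = yₙ. Then

σ(x)z ≡ σ(xzⁿ)z = σ(xzⁿ⁺¹) ≡ σ(x).

This holds for every z ∈ Z. But σ(x) is a proper suffix of x, contradicting minimality.

*Step 2. If z, z₁, …, zₖ ∈ Z(v), there is t with vzᵢ ⇝\* vzt for all i.*

This is trivial if Z(v) = {ε}. Otherwise write v = αx as in Step 1. By Lemma 3(a), choose y with h(xyx) = h(x). Since h(xz) = h(x), we have x ⇝ xzyx. By Lemma 6, the words xzᵢ have a common descendant w. Thus

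vzᵢ = αxzᵢ ⇝ αxzy xzᵢ ⇝* αxzyw = vz(yw).

*Step 3.* Write u = ry and uᵢ = ryᵢ, and choose y′ with uy′ ≡ r. Apply Step 2 to r, with z = yy′ and z₁ = ε. This gives r ⇝* uy′t₀ for some t₀. Hence uᵢ ⇝* uzᵢ, where zᵢ = y′t₀yᵢ. Since uᵢ ≡ u, we have zᵢ ∈ Z(u). Now apply Step 2 to u, with z = ε. ∎

## 6. From pushdown systems to countdown systems

**Proposition 9.** From a pushdown system 𝒫 and a configuration s, one can compute in elementary time a countdown system 𝒟 whose initial state s′ satisfies s ≲ s′ ≲ s.

We may assume s = (q₀,ε). For a general s, add a chain of fresh control states, labelled like s, that pushes its stack. The start of this chain is ≲-equivalent to s.

### 6.1 Construction

Write [u] for the class of u in F. Write d ∼ d′ if each of these classes is reachable from the other by right multiplication. If d is a class of walks starting at q₀, let end(d) be their common endpoint. Put d₀ = [ε], so end(d₀) = q₀.

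A state of 𝒟 is a pair (q,f), labelled like q, where

f = (a₁,d₁,n₁) ⋯ (aₖ,dₖ,nₖ), k ≥ 0.

Here aᵢ ∈ Λ, nᵢ ∈ ℕ, and dᵢ is a class of walks starting at q₀. We require

dᵢ₋₁ ≁ dᵢ₋₁aᵢ and dᵢ₋₁aᵢ ∼ dᵢ.

Thus k < |F|. The number nᵢ is held in counter i, and the rest of (q,f) is a vertex of a finite graph. Counters above k are irrelevant, because they are set before their next use. The initial state is q₀ with the empty list.

A rule of 𝒫 from q to q′ changes the control state to q′ and acts on f as follows.

- **No stack operation.** The list is unchanged.
- **Push X.** Require b = (end(dₖ),X,q′) ∈ Λ, and choose any n ∈ ℕ. If dₖb ∼ dₖ, which forces k ≥ 1, replace the last triple by (aₖ,dₖb,n). Otherwise append (b,dₖb,n).
- **Pop X, inner move.** Require k ≥ 1 and nₖ > 0. Choose d′ ∼ dₖ and b ∈ Λ with stack symbol X such that d′b = dₖ. Replace the last triple by (aₖ,d′,nₖ−1).
- **Pop X, exit move.** Require that k ≥ 1, dₖ = dₖ₋₁aₖ, and aₖ has stack symbol X. Delete the last triple.

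This is a countdown system. By Lemma 7 it is computable in elementary time. We give strict simulations in both directions.

### 6.2 𝒟 simulates 𝒫

Relate (q,u) to (q,f) if u = a₁u₁⋯aₖuₖ, where

- dᵢ = [a₁u₁⋯aᵢuᵢ] and nᵢ ≥ |uᵢ| for every i, and
- (end(dₖ),ε) →* (q,ε).

The initial states are related. Rules without a stack operation preserve the relation.

For a push, the second condition shows that b = (end(dₖ),X,q′) belongs to Λ. Append b to u and make the push in 𝒟 with n = |ub|. The new endpoint is q′, so both conditions are preserved.

For a pop, remove the last letter b = (p,X,p′) of u. If uₖ is empty, use the exit move. Otherwise the class of the shortened word lies on a path from dₖ₋₁aₖ to dₖ, so it is ∼ dₖ. Use the inner move to this class. The second condition is preserved because

(p,ε) →⁺ (p′,X) →* (q,X) → (q′,ε).

### 6.3 𝒫 simulates 𝒟

The system 𝒟 chooses its stack contents while popping. So 𝒫 must prepare one stack that covers all these choices.

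Define by induction on n when a word u ∈ K(r) is *n-rich over r*:

- **(R1)** If u ≡ r, then r ⇝* u.
- **(R2)** If n > 0, then for all d′ ∼ [u] and b ∈ Λ with d′b = [u], there is a word u′ that is (n−1)-rich over r and satisfies [u′] = d′ and u′b ⇝* u.

**Claim.** For every u ∈ K(r) and every n, some extension ut ≡ u is n-rich over r.

*Proof.* Use induction on n. If n > 0, consider each of the finitely many pairs (d′,b) in (R2). Since d′ ∼ [r], some word of K(r) has class d′. By induction, extend it to an (n−1)-rich word u′ of the same class. Then u′b belongs to K(r) and is equivalent to u.

Apply Lemma 8 to these words u′b (there are none if n = 0), together with u itself, and with r if r ≡ u. The resulting word ut is equivalent to u and satisfies (R1) and (R2). ∎

Next define when a word *realises* a list. The empty word realises the empty list. A word u realises g·(a,d,n) if [u] = d and u is n-rich over va for some v realising g.

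Suppose that u realises f and (q,f) → (q′,f′). We show:

(3) there are words u′ and u″ such that u′ realises f′, u″ ⇝* u, and (q,u″) →⁺ (q′,u′).

When f is nonempty, write f = g·(a,d,n) and take v as in the definition.

- **No stack operation.** Take u′ = u″ = u.
- **Inner pop of b.** Take u′ from (R2), and u″ = u′b.
- **Exit pop.** Here u ≡ va, so va ⇝* u by (R1). Take u′ = v and u″ = va.
- **Push of b with chosen value n′.** If the last triple is replaced, put r = va. If a triple is appended, put r = ub. In both cases ub ∈ K(r). The Claim gives a word u′ = ubt ≡ ub that is n′-rich over r, and this word realises f′. Since ubt and ub are both walks from q₀ to q′, the word t is a walk from q′ to q′. By (2), (q,u) → (q′,ub) →* (q′,ubt). Take u″ = u.

This proves (3). Now relate (q,f) to a configuration c whenever (q,u) ≼ c for some u realising f. Given a step (q,f) → (q′,f′), statement (3) and Lemma 4 give

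(q,u″) ≼ (q,u) ≼ c.

Hence c →⁺ c′ for some c′ with (q′,u′) ≼ c′. So the relation is a strict simulation, and it contains the initial pair. This proves Proposition 9. ∎

## 7. Proof of Theorem B

Replace s and w by equivalent initial states of countdown systems, using Proposition 9. By transitivity, this does not change whether s ≲ w. Proposition 2 then decides the question in elementary time.

**Item 1.** For u = (q,γ), represent u° by a fresh control state with rules to itself and to q that leave the stack alone. Recurrence is therefore decidable, and so is ▷. The tree of ▷-paths from s is finite by Section 3. Its height is ρ(s), which we compute by exploring the tree.

**Item 2.** For each successor w′ of w, give u and w′ one fresh predecessor each, both with the same fresh label. These predecessors are related by ≲ exactly when w′ →* v for some v with u ≲ v. This decides existence. Breadth-first search, using the decision procedure for ≲, then finds a shortest path.

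**Item 3.** If s is reachable from s₀, Duplicator's winning strategy shows that s ≲ v for some v reachable from w₀. Let r(s) be the first such v in a fixed breadth-first enumeration starting at w₀.

**Lower bound.** We reduce from nonemptiness of the intersection of n deterministic finite automata, which is PSPACE-complete [13].

The implementation has transitions s₀ → s₁ and s₁ → tᵢ → tᵢ for 1 ≤ i ≤ n. The labels of s₀, s₁ and tᵢ are a, b and i.

The specification, in states labelled a, pushes a bottom marker and an arbitrary word. It then enters its only control state labelled b. From there it chooses i and runs automaton i on the popped letters, in states labelled c. If that automaton accepts at the marker, it may enter a sink labelled i. Every control state also has a self-loop that leaves the stack alone.

Duplicator must choose the word when answering s₀ → s₁. She wins exactly when she can choose one that all n automata accept. ∎
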